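\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label={(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\dcc}{d_{\mathrm{cc}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\dv}{div}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{The Onsager--Machlup functional and generalized modes\\ of hypoelliptic diffusions on Carnot groups}
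\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The most probable path of a diffusion is found by comparing the probabilities of thin tubes. For elliptic diffusions, this leads to the classical Onsager--Machlup functional. For hypoelliptic diffusions and tubes in the Carnot--Carath\'eodory distance, the corresponding functional has been unknown even on the Heisenberg group. We determine it on every Carnot group, for every homogeneous distance and for smooth bounded horizontal drifts with bounded divergence. The kinetic energy is replaced by a quadratic form defined through the Dirichlet ground state of the unit ball, and this form is strictly larger in every noncentral direction. The proof uses the concept of approximating sequences from the theory of generalized modes, in which the center of a ball may vary with its radius. It also gives the asymptotics of the maximal tube probability and shows that generalized modes exist and are the minimizers of a relaxed functional. In particular, the most probable path of a Heisenberg Brownian motion with constant drift travels strictly slower than the drift.
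\end{abstract}

\section{Introduction}

A diffusion process gives probability zero to each of its trajectories. Nevertheless, both the study of rare transitions and the estimation of a signal from noisy observations call for a \emph{most probable path}. The usual way to give this term a meaning goes back to \cite{OM,DB} and consists in comparing tubes of small radius $\delta$ around different curves. If $g$ is a diffusion with generator $\frac12\Delta+b$ on a Riemannian manifold and $\gamma$ is a smooth curve with $\gamma(0)=g_0$, then
\begin{equation}\label{eq:elliptic}
\mathbb{P}\Big[\sup_{\tau\le1}d(\gamma(\tau),g_\tau)<\delta\Big]\sim c\,e^{-\lambda/\delta^2}
\exp\Big(-\int_0^1\tfrac12|\dot\gamma-b|^2+\tfrac12\dv b-\tfrac1{12}\operatorname{scal}\,\di\tau\Big),
\end{equation}
where $c$ and $\lambda$ depend only on the dimension \cite{TW,FK}. The integral is the \emph{Onsager--Machlup functional}. Less regular curves and other path norms are treated in \cite{Z,Cap}.

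Much less is known when the noise acts only in some directions. The basic models are the Carnot groups, where the role of the Riemannian distance is played by the Carnot--Carath\'eodory distance or by another homogeneous distance. For tubes around a constant curve, small deviations and their relation to the Dirichlet spectrum were studied in \cite{CG2,CG3}. Around nonconstant curves, there are upper and lower tube estimates for certain hypoelliptic equations \cite{P}, which do not determine a limit. The closest work is that of Carfagnini and Gordina \cite{CG1} on the Heisenberg group. They obtain the energy $\frac12\int|\dot\gamma|^2$ for a semi-metric in which the difference of two paths is replaced by the horizontal lift of its planar projection, and they leave Carnot groups as an open problem. Their sets are different from the tubes of a distance on the group. Other approaches to degenerate noise measure tubes by norms on a linear path space \cite{WCD} or through the anti-development \cite{GS}. To our knowledge, no analogue of \eqref{eq:elliptic} for a homogeneous distance has been obtained on any nonabelian Carnot group.

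A related question is whether minimizers of such a functional are really most probable, that is, whether they can compete with the \emph{best} tube of each radius. In Bayesian inverse problems, this is expressed by the notion of a strong mode \cite{DLSV}, which is well understood for Gaussian priors \cite{L}. That theory rests on the Cameron--Martin formula and Anderson's inequality, and neither applies to the tubes considered here. We use instead the idea of Clason, Helin, Kretschmann, and Piiroinen \cite{CHKP} to replace a fixed center by an \emph{approximating sequence} of centers. Their generalized modes were designed for priors with hard bounds. In our setting, the idea serves two purposes. It supplies the notion of a mode for which existence can be proved. It is also the means of handling rough centers, since we show that the center of any tube of nearly maximal probability is shadowed by a curve of bounded energy.

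Our contribution has two parts. First, we prove for every Carnot group, every homogeneous distance, and every continuous curve $\gamma$ that
\begin{equation}\label{eq:intro}
\lim_{\delta\to0}e^{\lambda/\delta^2}\,\mathbb{P}\Big[\sup_{\tau\le1}d(\gamma(\tau),g_\tau)<\delta\Big]=c_0\,e^{-I(\gamma)}.
\end{equation}
Here $I(\gamma)=\infty$ unless $\gamma$ is a horizontal curve of finite energy starting at $g_0$, in which case
\[
I(\gamma)=\int_0^1\tfrac12|\dot\gamma-b|^2+\tfrac12\dv b+\tfrac12\big(Q(\dot\gamma)-|\dot\gamma|^2\big)\,\di\tau .
\]
The quadratic form $Q$ is given by a variational formula, and $Q(v)>|v|^2$ unless $v$ is central. The last term is thus present on every nonabelian group, and it has no counterpart in \eqref{eq:elliptic}. On Heisenberg groups with the usual distances, $Q(v)=m|v|^2$ with $1<m<\infty$. Second, we determine the limit when the center varies with $\delta$. We deduce that generalized modes exist and coincide with the minimizers of a relaxed functional $I_*\le I$, also after reweighting by a likelihood. The form $Q$ is allowed to take the value $+\infty$. We show that it is finite for all distances in step two and for the Hebisch--Sikora distances in any step. In the remaining cases, our theorems hold as stated, but we do not decide whether $Q$ is finite.

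Several classical tools enter the proofs. The upper bounds use the exponential weights of Davies \cite{D}, and the resulting transport estimate follows the argument of Bobkov and G\"otze \cite{BG}. The lower bound tests the equation with a logarithm, in the manner of Nash \cite{N} and of Donsker and Varadhan \cite{DV}. The formula for $Q$ is a dual norm of the type familiar from homogenization \cite{KV} and optimal transport \cite{BB}. The link between modes and $\Gamma$-convergence is studied in \cite{AKLS}.

\bigskip

Section~\ref{sec:modes} fixes the setting and recalls generalized modes. In Section~\ref{sec:Q}, we construct $Q$ and compare it with the kinetic energy. Section~\ref{sec:balls} contains the estimates for small balls with arbitrary centers. They are combined in Section~\ref{sec:main} to prove \eqref{eq:intro} and to characterize the generalized modes.

\section{Tubes and generalized modes}\label{sec:modes}

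Let $G$ be a Carnot group with neutral element $e$, Haar measure $\di x$, and stratified Lie algebra $\g=\g_1\oplus\g_2\oplus\cdots$. The dilations of $G$ and $\g$ are denoted by $\sigma_r$. We fix an inner product $\xi\cdot\xi'$ on $\g$ for which the layers are orthogonal, and write $\pi$ for the projection onto $\g_1$. An orthonormal basis of $\g_1\cong\R^q$ defines left-invariant vector fields $X_1,\dots,X_q$, and we set
\[
\nabla f:=(X_1f,\dots,X_qf),\qquad \dv b:=\sum_iX_ib_i,\qquad L:=\frac12\sum_iX_i^2 .
\]
For $\xi\in\g$, let $\xi^Rf(x):=\frac{\di}{\di s}\big|_{s=0}f(\exp(s\xi)x)$ be the \emph{right}-invariant derivative. The symbols $\norm{\cdot}$ and $\ip{\cdot,\cdot}$ refer to $L^2(G)$. For an open set $O$, the space $H_0^1(O)$ is the closure of $C_c^\infty(O)$ in the norm $\norm f+\norm{\nabla f}$, and its elements are extended by zero.

Let $d$ be a \emph{homogeneous distance}, i.e., a left-invariant distance that induces the topology of $G$ and satisfies $d(\sigma_rx,\sigma_ry)=r\,d(x,y)$. Each such distance is equivalent to the Carnot--Carath\'eodory distance $\dcc$. We write $D_r$ for the open $d$-ball of radius $r$ around $e$ and put $D:=D_1$. This set is bounded, and it is connected because $\sigma_rD\subset D$ for $r\le1$.

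We use the following standard facts; see \cite{BLU,VSC,H,MR,CG3}.
\begin{enumerate}
\item Brownian motion on $G$, the diffusion generated by $L$, is left-invariant and reversible with respect to $\di x$. Its transition density is bounded at each positive time.
\item Let $\beta:G\to\g_1$ be smooth and bounded. If the diffusion generated by $L+\beta\cdot\nabla$ is killed on leaving a bounded open set $O$, its density is the variational solution in $H_0^1(O)$ of $\partial_tu=Lu-\dv(\beta u)$. Distributional solutions of this equation on an open subset of $\R\times G$ are smooth.
\item The operator $-L$ with form domain $H_0^1(D)$ has discrete spectrum. Its lowest eigenvalue $\lambda$ is simple, and the eigenfunction $\phi$ with $\norm\phi=1$ can be chosen bounded, smooth, and strictly positive in $D$.
\end{enumerate}
Let $\vartheta>0$ be the spectral gap above $\lambda$. Put $\phi_x:=\phi(x^{-1}\,\cdot)$ and $\Delta_x(f):=\norm{f-\ip{f,\phi_x}\phi_x}$. By left invariance,
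\begin{equation}\label{eq:gap}
\tfrac12\norm{\nabla f}^2\ge\lambda\norm f^2+\vartheta\,\Delta_x(f)^2\qquad\text{for all }f\in H_0^1(xD).
\end{equation}
If $f\ge0$ and $\norm f=1$, then $\norm{f\mp\phi_x}^2=2\mp2\ip{f,\phi_x}$, which gives
\begin{equation}\label{eq:close}
\norm{f-\phi_x}\le\sqrt2\,\Delta_x(f),\qquad \norm{f^2-\phi_x^2}_{L^1}\le2\Delta_x(f).
\end{equation}

Throughout, $b:G\to\g_1$ is smooth, and $b$ and $\dv b$ are bounded. Let $\mu$ be the law of the diffusion with generator $L+b\cdot\nabla$ started at $e$. It is a measure on $\X:=C([0,1];G)$, which carries the distance $\sup_\tau d(w(\tau),w'(\tau))$. The open balls $B^\delta(w)\subset\X$ are the tubes, and we abbreviate
\[
J^\delta(w):=\mu(B^\delta(w)).
\]
The velocity of an absolutely continuous curve $a$ in $G$ is always left-translated to $\g$ and denoted by $\dot a$. Let $\Hor$ be the set of absolutely continuous $\gamma\in\X$ with $\gamma(0)=e$ and $\dot\gamma\in L^2([0,1];\g_1)$.

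\begin{definition}[\cite{DLSV,CHKP}]\label{def:mode}
Let $\mu'$ be a probability measure on $\X$ and $M^\delta:=\sup_{w\in\X}\mu'(B^\delta(w))$. A curve $\gamma$ is a \emph{generalized mode} of $\mu'$ if each positive null sequence $\{\delta_n\}$ admits an \emph{approximating sequence} $w_n\to\gamma$ in $\X$ with $\mu'(B^{\delta_n}(w_n))/M^{\delta_n}\to1$. It is a \emph{strong mode} if one can always take $w_n=\gamma$.
\end{definition}

The next example explains why a shift of the driving noise does not suffice.

\begin{example}\label{ex:shift}
On the first Heisenberg group, Brownian motion is $g=(B,\frac12\int B\wedge\di B)$ with a planar Brownian motion $B$. If $\gamma\in\Hor$ has planar projection $h$, the vertical coordinate of $\gamma^{-1}g$ equals
\[
\frac12\int(B-h)\wedge\di(B-h)+\int(B-h)\wedge\dot h\,\di\tau .
\]
The semi-metric of \cite{CG1} retains only the first integral. Inside a tube, the integrand of the second one has size $\delta$ and should decorrelate over times of order $\delta^2$. One therefore expects this integral to be of order $\delta^2$, which is the height of $D_\delta$. This heuristic is not used below, but it indicates where the additional term in $I$ comes from.
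\end{example}

\section{The effective kinetic energy}\label{sec:Q}

This section introduces the form that replaces $|v|^2$. It measures the least horizontal kinetic energy needed to translate the probability density $\phi^2$ from the left.

\subsection{Construction of the quadratic form}

\begin{definition}
For $\xi\in\g$ and $v\in\g_1$, let
\begin{equation}\label{eq:Q}
Q(\xi):=\sup_{\chi\in C^\infty(G)}\int\big(2\,\xi^R\chi-|\nabla\chi|^2\big)\phi^2\,\di x\in[0,\infty],\qquad
Q_*(v):=\inf_{\pi\xi=v}Q(\xi).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:omega}
The set $\{Q<\infty\}$ is a subspace of $\g$. On it, there is a linear map $\xi\mapsto\omega_\xi\in L^2(D;\g_1)$ such that
\begin{enumerate}
\item $\int\phi^2\,\xi^R\chi\,\di x=\ip{\omega_\xi,\phi\nabla\chi}$ for all smooth $\chi$, and $\norm{\omega_\xi}^2=Q(\xi)$;
\item $\ip{\omega_\xi,\phi v}=v\cdot\pi\xi$ for all $v\in\g_1$;
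\item $\ip{\omega_\xi,\nabla\phi}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Ad (i):} Rescaling $\chi$ in \eqref{eq:Q} shows that $Q(\xi)^{1/2}$ is the norm of the functional $\chi\mapsto\int\phi^2\xi^R\chi$ with respect to the seminorm $\norm{\phi\nabla\chi}$. Let $\omega_\xi$ be its Riesz representative in the $L^2$-closure of the fields $\phi\nabla\chi$.

\emph{Ad (ii):} The function $\chi(x)=v\cdot\pi\log x$ has $\nabla\chi=v$ and $\xi^R\chi=v\cdot\pi\xi$.

\emph{Ad (iii):} Let $\rho_s:=\phi_{\exp(s\xi)}^2$ and $\chi_s:=\chi(\exp(s\xi)\,\cdot)$. For $\chi\in C_c^\infty(D)$, part (i) gives
\[
\int\chi\,(\rho_s-\rho_0)\,\di x=\int_0^s\ip{\omega_\xi,\phi\nabla\chi_{s'}}\,\di s' .
\]
Since $\phi$ is bounded and $\nabla$ commutes with left translations, this extends to $\chi\in H_0^1(D)$, and the integrand on the right is continuous in $s'$. For $\kappa>0$, let $F$ be the convex function with $F(0)=0$ and $F'(y)=\log(1+y/\kappa)$, and take $\chi=F'(\phi^2)$. Invariance of the Haar measure and convexity yield
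\[
0=\int F(\rho_s)-F(\rho_0)\,\di x\ge\int\chi\,(\rho_s-\rho_0)\,\di x=s\ip{\omega_\xi,\phi\nabla\chi}+o(s).
\]
As $s$ can have either sign, $\ip{\omega_\xi,\phi\nabla\chi}=0$. Finally, $\phi\nabla\chi=2\phi^2\nabla\phi/(\kappa+\phi^2)$ tends to $2\nabla\phi$ in $L^2$ as $\kappa\to0$.
\end{proof}

We also need to recover a translation from its effect on $\phi^2$. For compactly supported probability densities $\rho,\rho'$, let $W_1(\rho,\rho')$ be the supremum of $\int\chi(\rho-\rho')\,\di x$ over all $\chi$ that are $1$-Lipschitz for $\dcc$. This is a left-invariant distance.

\begin{lemma}\label{lem:moment}
For each $R$ there is a $C$ such that $W_1(\phi_x^2,\phi_y^2)\le R$ implies
\[
|\log(x^{-1}y)|\le C\,W_1(\phi_x^2,\phi_y^2).
\]
Moreover, $Q(\xi)\ge c|\xi|^2$ on $\g$ for some $c>0$.
\end{lemma}
\begin{proof}
We may assume that $x=e$. Testing with $\dcc(e,\cdot)$ shows that $y$ lies in a bounded set depending only on $R$. Let $\Theta(y):=\int\log(yz)\,\phi(z)^2\,\di z$. By the Baker--Campbell--Hausdorff formula, the $\g_j$-component of $\Theta(y)-\Theta(e)$ is the $\g_j$-component of $\log y$ plus a polynomial without constant term in the lower components. Induction over $j$ gives $|\log y|\le C|\Theta(y)-\Theta(e)|$ on bounded sets. After a cut-off, the components of $\log$ are Lipschitz for $\dcc$. Hence $|\Theta(y)-\Theta(e)|\le CW_1(\phi^2,\phi_y^2)$, which proves the first claim.

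Taking $y=\exp(s\xi)$ and $s\to0$, we also obtain $|\xi|\le C|\int\phi^2\,\xi^R\log\,\di x|$. The right-hand side is at most $CQ(\xi)^{1/2}$.
\end{proof}

Thus $Q$ is a positive definite quadratic form on $\{Q<\infty\}$. In particular, $\{Q_*<\infty\}$ is a subspace on which the infimum defining $Q_*(v)$ is attained at a point depending linearly on $v$.

\subsection{Relation to the kinetic energy}

\begin{proposition}\label{prop:strict}
For $v\in\g_1$, we have $Q(v)\ge Q_*(v)\ge|v|^2$. If $v$ is central, equality holds throughout. Otherwise, $Q_*(v)>|v|^2$.
\end{proposition}
\begin{proof}
Let $\pi\xi=v$ and $Q(\xi)<\infty$. By Lemma~\ref{lem:omega}\,(ii),
\[
Q(\xi)=|v|^2+\norm{\omega_\xi-\phi v}^2\ge|v|^2 .
\]
If $v$ is central, then $v^R=v\cdot\nabla$, and so $Q(v)\le|v|^2$ by \eqref{eq:Q}.

Conversely, suppose that $Q(\xi)=|v|^2$. Then $\omega_\xi=\phi v$, so that $\int\phi^2(\xi^R-v\cdot\nabla)\chi\,\di x=0$ for all smooth $\chi$. The measure $\phi^2\di x$ is therefore invariant under the flow $x\mapsto\exp(s\xi)\,x\exp(-sv)$ of this vector field, and so is its support $\overline D$. In exponential coordinates, the orbits are polynomial in $s$. Those starting in $D$ are bounded and hence constant. For $x=e$, this gives $\xi=v$. It follows that $\exp(sv)$ commutes with a neighborhood of $e$, i.e., $v$ is central.
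\end{proof}

\begin{proposition}\label{prop:finite}
The following hold:
\begin{enumerate}
\item If $G$ has step two, then $Q$ is finite on $\g$. If in addition $D$ is invariant under the automorphism $\sigma_{-1}$, as is the case for $d=\dcc$, then $Q_*=Q$ on $\g_1$.
\item In any step, $Q$ is finite on $\g$ if $D=\{|\log x|<\varrho\}$ with $\varrho$ small enough.
\end{enumerate}
\end{proposition}
By \cite{HS}, the set in (ii) is the unit ball of a homogeneous distance for all sufficiently small $\varrho$.
\begin{proof}
\emph{Ad (i):} In step two, $\xi^R$ is a sum of operators $pX_i$ and $pX_iX_j$ with polynomial coefficients $p$. Since $\phi\in H_0^1(D)$,
\[
\Big|\int\phi^2p\,X_iX_j\chi\,\di x\Big|=\big|\ip{2pX_i\phi+\phi X_ip,\;\phi X_j\chi}\big|\le C\norm{\phi\nabla\chi},
\]
and the first-order terms obey the same bound. Hence $Q(\xi)<\infty$. If $\sigma_{-1}$ preserves $D$, it preserves $\phi$, so that $Q(v+\xi')=Q(-v+\xi')$ for $v\in\g_1$ and $\xi'\in\g_2$. The two layers are then $Q$-orthogonal.

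\emph{Ad (ii):} Let $\zeta_O$ be the exit time of Brownian motion from $O$, and let $R_O$ be the Green operator of $O$, acting on functions on $G$. For small $\varrho$, we have $L|\log x|^2=q+O(\varrho)\ge\frac12$ on $D$. It\^o's formula gives $\E_x\zeta_D\le2(\varrho^2-|\log x|^2)$ for $x\in D$. For $y$ near $e$ and $x\notin D\cap yD$, it follows that $\E_x\zeta_D$ and $\E_x\zeta_{yD}$ are at most $C|\log y|$. By the strong Markov property, both $R_D\phi_y$ and $R_{yD}\phi_y=\phi_y/\lambda$ are then uniformly within $C|\log y|$ of $R_{D\cap yD}\phi_y$. Therefore,
\[
\norm{(1-\lambda R_D)\phi_y}\le C|\log y| .
\]
The self-adjoint operator $1-\lambda R_D$ annihilates $\phi$ and is at least $\vartheta/(\lambda+\vartheta)$ on its orthogonal complement. With \eqref{eq:close}, we obtain $\norm{\phi_y-\phi}\le C|\log y|$.

Now let $\chi$ be smooth, and subtract a constant so that $\int\chi\phi^2\di x=0$. Differentiating $\int\chi\,\phi_{\exp(s\xi)}^2\di x$ at $s=0$ gives $|\int\phi^2\xi^R\chi\,\di x|\le C|\xi|\,\norm{\chi\phi}$. By \eqref{eq:gap} and the eigenvalue equation,
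\[
\vartheta\norm{\chi\phi}^2\le\tfrac12\norm{\nabla(\chi\phi)}^2-\lambda\norm{\chi\phi}^2=\tfrac12\norm{\phi\nabla\chi}^2 .
\]
Hence $Q(\xi)<\infty$.
\end{proof}

\begin{example}\label{ex:heis}
Let $G$ be a standard Heisenberg group with the Carnot--Carath\'eodory or the Kor\'anyi distance. The unitary group acts by automorphisms that preserve $L$ and $D$, and it is transitive on the unit sphere of $\g_1$. Propositions~\ref{prop:strict} and~\ref{prop:finite} thus give
\[
Q(v)=Q_*(v)=m|v|^2\quad\text{for all }v\in\g_1,\qquad 1<m<\infty .
\]
In dimension three, the strict inequality can be checked by hand. There $X_1=\partial_x-\frac y2\partial_z$, $X_2=\partial_y+\frac x2\partial_z$, and $X_1^R=X_1+y\partial_z$. Inserting $\chi=x+tyz$ in \eqref{eq:Q} and optimizing over $t$ yields
\[
m\ge1+\frac{\big(\int y^2\phi^2\big)^2}{\int\big(\frac14y^4+(z+\frac12xy)^2\big)\phi^2}.
\]
\end{example}

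We can now define the functionals. For $\eta\in L^2([0,1];\g)$, let $\gamma_\eta\in\Hor$ be the curve with velocity $\pi\eta$, and put
\begin{equation}\label{eq:S}
S(\eta):=\int_0^1\tfrac12Q(\eta)-b(\gamma_\eta)\cdot\pi\eta+\tfrac12|b(\gamma_\eta)|^2+\tfrac12\dv b(\gamma_\eta)\,\di\tau .
\end{equation}
For $\gamma\in\Hor$, let
\begin{equation}\label{eq:I}
I(\gamma):=S(\dot\gamma),\qquad I_*(\gamma):=\min_{\pi\eta=\dot\gamma}S(\eta),
\end{equation}
and set $I=I_*=\infty$ on $\X\setminus\Hor$. By the remark following Lemma~\ref{lem:moment}, the minimum exists, and $I_*$ is obtained from $I$ by replacing $Q$ with $Q_*$. Both functionals are bounded below and are finite at the constant curve $e$.

\section{Small ball probabilities}\label{sec:balls}

We now estimate $J^\delta(w)$ for arbitrary continuous centers $w$. It is convenient to rescale the tube to radius one. For $0<\delta\le1$, put
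\[
T:=\delta^{-2},\qquad \hat w(t):=\sigma_{1/\delta}\,w(\delta^2t),\qquad \beta:=\delta\,b\circ\sigma_\delta .
\]
Then $J^\delta(w)$ is the probability that the diffusion with generator $L+\beta\cdot\nabla$, started at $e$, lies in $\hat w(t)D$ for all $t\in[0,T]$. We have $|\beta|\le C\delta$ and $|\dv\beta|\le c_1\delta^2$. The letter $t$ denotes rescaled time, and $\tau=\delta^2t$ the original time.

For a continuous curve $w$, let $U_w(t_0,t_1)$ map a density at time $t_0$ to the density at time $t_1$ of those paths of the rescaled diffusion that lie in $w(t)D$ throughout $[t_0,t_1]$. We write $U_w^r$ for the same operator with $D_r$ in place of $D$.

\subsection{An energy estimate}

The following inequality involves no derivative of the center.

\begin{lemma}\label{lem:energy}
Let $u_{t_0}\ge0$ be an $L^2$ function vanishing outside $w(t_0)D$, let $u_t:=U_w(t_0,t)u_{t_0}$, and assume that $u_{t_1}\ne0$. Let $\psi_t(x)$ be either independent of $t$ and Lipschitz for $\dcc$, or of the form $\Psi(t,a(t)^{-1}x)$ with $\Psi\in C^1$ and $a$ absolutely continuous. Put
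\[
f_t:=\frac{e^{\psi_t}u_t}{\norm{e^{\psi_t}u_t}},\qquad
V_t:=\partial_t\psi_t+\tfrac12|\nabla\psi_t|^2+\beta\cdot\nabla\psi_t-\tfrac12\dv\beta .
\]
Then
\begin{equation}\label{eq:energy}
\log\frac{\norm{e^{\psi_{t_1}}u_{t_1}}}{\norm{e^{\psi_{t_0}}u_{t_0}}}\le\int_{t_0}^{t_1}\Big(-\lambda-\vartheta\,\Delta_{w(t)}(f_t)^2+\int V_tf_t^2\,\di x\Big)\di t .
\end{equation}
\end{lemma}
\begin{proof}
For $n\ge2$, choose a partition $\{s_i\}$ of $[t_0,t_1]$ such that $d(w(s_i),w(t))<1/n$ on $[s_i,s_{i+1}]$. On this interval, $O_i:=w(s_i)D_{1-1/n}$ is contained in $w(t)D$. Define $u_t^n$ like $u_t$, but with paths confined to $O_i$ during $[s_i,s_{i+1}]$. A continuous path inside the open tube satisfies these constraints for all large $n$. Hence $0\le u^n_t\le u_t$ and $u_t^n\to u_t$ in $L^1$, and therefore in $L^2$, for every $t$.

On $(s_i,s_{i+1})$, the function $h:=e^{\psi}u^n$ belongs to $H_0^1(O_i)\subset H_0^1(w(t)D)$. Testing the equation for $u^n$ with $e^{2\psi}u^n$ gives
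\[
\frac12\frac{\di}{\di t}\norm h^2=-\frac12\norm{\nabla h}^2+\int V_th^2\,\di x .
\]
At the times $s_i$, the function $h$ is multiplied by an indicator function, which does not increase its norm. Dividing by $\norm h^2$, applying \eqref{eq:gap}, and integrating proves \eqref{eq:energy} for $u^n$. The claim follows by dominated convergence.
\end{proof}

The same proof applies to $D_r$, whose lowest eigenvalue is $\lambda/r^2$. Taking $\psi=0$, we obtain
\begin{equation}\label{eq:norm}
\norm{U_w^r(t_0,t_1)}\le Ce^{-\lambda(t_1-t_0)}\qquad\text{for }1\le r\le1+\delta^3,\quad t_1-t_0\le T,
\end{equation}
with $C$ independent of $w$ and $\delta$. Here we used that the norm of a positive operator can be computed on nonnegative functions.

\subsection{Initial and final layers}

The constant in front of the exponential is determined near the two ends of the time interval. Let $\nu_0$ be the Dirac measure at $e$ and $\nu_1$ the Haar measure. For $K\ge1$ and a continuous curve $w:[0,K]\to G$, let $u^j_w$ be the density at time $K$ of Brownian motion \emph{without drift}, started from $\nu_j$ and killed on leaving the tube $w(t)D$. These densities are bounded uniformly in $w$. Put
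\[
A_j(K):=\sup_we^{\lambda K}\norm{u_w^j},\qquad j=0,1 .
\]

\begin{lemma}\label{lem:layers}
The following hold:
\begin{enumerate}
\item For the constant curve $e$, we have $e^{\lambda K}u_e^j\to(\int\phi\,\di\nu_j)\,\phi$ in $L^2$ as $K\to\infty$. For fixed $K$, we have $u_w^j\to u_e^j$ in $L^2$ as $\sup_td(e,w(t))\to0$.
\item As $K\to\infty$, $A_j(K)$ decreases to a limit $A_j\ge\int\phi\,\di\nu_j>0$. For each $\epsilon>0$, there are $K$ and $w$ with $\norm{e^{\lambda K}u_w^j-A_j\phi_{w(K)}}\le\epsilon$.
\item Fix $K,K'\ge1$ and let $r=1+\delta^3$. For $w\in\X$, let $u$ be the density $u^0$ for the curve $\hat w|_{[0,K]}$, and let $v$ be the density $u^1$ for the curve $\hat w(T-\cdot)|_{[0,K']}$. Then, uniformly in $w$ as $\delta\to0$,
\begin{align*}
J^\delta(w)&=\ip{U_{\hat w}(K,T-K')u,v}+o(e^{-\lambda T}),\\
J^{r\delta}(w)&\ge\ip{U^r_{\hat w}(K,T-K')u,v}+o(e^{-\lambda T}).
\end{align*}
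\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Ad (i):} The first claim is the spectral expansion in $D$. If $\sup_td(e,w(t))<\kappa$, then both $u_w^j$ and $u_e^j$ lie between the killed densities for the fixed balls $D_{1-\kappa}$ and $D_{1+\kappa}$. By scaling, a change of the radius amounts to a change of time, and the mass of the killed density in $D$ is continuous at positive times. So the difference of the two bounds tends to zero in $L^1$ as $\kappa\to0$. It does so in $L^2$ as well, since the densities are bounded.

\emph{Ad (ii):} By Lemma~\ref{lem:energy} with $\beta=0$ and $\psi=0$, the quantity $n(t):=e^{\lambda t}\norm{u^j_{w|_{[0,t]}}}$ is nonincreasing on $[1,\infty)$ for every $w$. Hence so is $A_j(K)$, and the lower bound for $A_j$ follows from (i). Given $0<\kappa<A_j$, choose $K_0$ with $A_j(K_0)\le A_j+\kappa$, and then $w$ with $n(K_0+1)\ge A_j-\kappa$. On $[K_0,K_0+1]$, we have $|n(t)-A_j|\le\kappa$, and \eqref{eq:energy} gives
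\[
\vartheta\int_{K_0}^{K_0+1}\Delta_{w(t)}(f_t)^2\,\di t\le\log\frac{A_j+\kappa}{A_j-\kappa}.
\]
Choose $K$ in this interval where the integrand is at most its mean. For small $\kappa$, the claim follows from \eqref{eq:close}.

\emph{Ad (iii):} By reversibility, $v(x)$ is the probability that Brownian motion started from $x$ at time $T-K'$ stays in the tube until time $T$. Let $u^\beta$ and $v^\beta$ be the analogues of $u$ and of this probability for the process with drift. By the Markov property, both relations hold without error terms for $u^\beta$ and $v^\beta$.

The Girsanov density $Z$ over a time interval of fixed length satisfies $\E(Z-1)^2=O(\delta^2)$, uniformly in the starting point. Thus $|v^\beta-v|=O(\delta)$ on the ball $\hat w(T-K')D$, outside which both functions vanish. Since Brownian motion $g$ has a bounded density at time $K$, we also have
\[
|\ip{u^\beta-u,h}|\le\E\big[|Z-1|\,|h(g_K)|\big]\le C\delta\norm h\qquad\text{for all }h\in L^2 .
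\]
The claim now follows from \eqref{eq:norm}.
\end{proof}

\subsection{Construction of approximating curves}

We come to the step that replaces a given center by a better one. The cost of moving a tube is not controlled by any modulus of continuity of its center. We therefore read off a new center from the density of the surviving paths.

\begin{proposition}\label{prop:approx}
Let $c>0$. There is a $C$ such that for all sufficiently small $\delta$ and all $w\in\X$ with $J^\delta(w)\ge ce^{-\lambda T}$, there exists an absolutely continuous curve $a:[0,T]\to G$ with
\begin{equation}\label{eq:approx}
d(e,a(0))+\sup_{t\le T}d(a(t),\hat w(t))+\int_0^T|\dot a|^2\,\di t+\int_0^T\big|\log(a^{-1}\hat w)\big|^2\,\di t\le C .
\end{equation}
\end{proposition}
\begin{proof}
All constants below may depend on $c$. By Lemma~\ref{lem:layers}\,(iii) with $K=K'=1$ and by \eqref{eq:norm}, the three quantities $\norm u$, $\norm v$, and $e^{\lambda T}\norm{U_{\hat w}(1,T-1)u}$ are bounded below. Since $u$ is bounded, Brownian motion from $e$ follows the tube during $[0,1]$ with probability bounded below. This forces $\sup_{t\le1}d(e,\hat w(t))\le C$. Likewise, $v$ is bounded below at some point of $\hat w(T-1)D$, which forces $d(\hat w(T-1),\hat w(t))\le C$ on $[T-1,T]$. It therefore suffices to construct $a$ on $[1,T-1]$ and to extend it by constants.

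Let $u_t:=U_{\hat w}(1,t)u$ and $f_t:=u_t/\norm{u_t}$, and put
\[
\Delta(t):=\Delta_{\hat w(t)}(f_t),\qquad \Lambda(t):=-\log\norm{u_t}-\lambda t+c_1\delta^2t .
\]
Lemma~\ref{lem:energy} with $\psi=0$ shows that
\[
\Lambda(t')-\Lambda(t)\ge\vartheta\int_t^{t'}\Delta^2\,\di s\qquad\text{for }t\le t',
\]
while $\Lambda(T-1)-\Lambda(1)\le C$ by the first paragraph. Divide $[1,T-1]$ into consecutive closed intervals $T_1,\dots,T_N$ with lengths in $[1,2]$. Let $\epsilon_k>0$ be such that $\epsilon_k^2$ is $\delta^2$ plus the increment of $\Lambda$ over $T_k$. Then
\begin{equation}\label{eq:sum}
\sum_k\epsilon_k^2\le C,\qquad \int_{T_k}\Delta^2\,\di t\le\epsilon_k^2/\vartheta .
\end{equation}

We first show that the normalized density moves slowly. Let $t<t'$ in $T_k$, let $\chi$ be $1$-Lipschitz for $\dcc$, and let $\kappa>0$. For $\psi=\kappa\chi$, we have $V\le\kappa^2+C\delta^2$. Lemma~\ref{lem:energy} then gives
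\[
\log\norm{e^{\kappa\chi}f_{t'}}-\log\norm{e^{\kappa\chi}f_t}\le C(\epsilon_k^2+\kappa^2).
\]
By Jensen's inequality, $\log\norm{e^{\kappa\chi}f_{t'}}\ge\kappa\int\chi f_{t'}^2\di x$. The oscillation of $\chi$ on $\hat w(t)D$ is at most the $\dcc$-diameter of $D$. Hoeffding's lemma therefore yields $\log\norm{e^{\kappa\chi}f_t}\le\kappa\int\chi f_t^2\di x+C\kappa^2$. Choosing $\kappa=\epsilon_k$, we obtain
\begin{equation}\label{eq:slow}
W_1(f_t^2,f_{t'}^2)\le C\epsilon_k\qquad\text{for all }t,t'\in T_k .
\end{equation}
The same bound on the oscillation together with \eqref{eq:close} gives $W_1(f_t^2,\phi_{\hat w(t)}^2)\le C\Delta(t)$.

By \eqref{eq:sum}, there are $t_k\in T_k$ with $\Delta(t_k)\le C\epsilon_k$. Set $a_k:=\hat w(t_k)$, as well as $a_0:=a_1$ and $\epsilon_0:=0$. The triangle inequality and \eqref{eq:slow} give
\[
W_1(\phi_{a_{k-1}}^2,\phi_{a_k}^2)\le C(\epsilon_{k-1}+\epsilon_k),\qquad
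W_1(\phi_{a_k}^2,\phi_{\hat w(t)}^2)\le C(\epsilon_k+\Delta(t))\quad\text{for }t\in T_k .
\]
The right-hand sides are bounded, since $\Delta\le1$. By Lemma~\ref{lem:moment}, they also bound $|\log(a_{k-1}^{-1}a_k)|$ and $|\log(a_k^{-1}\hat w(t))|$, up to a constant. Let $a$ move with constant velocity $\dot a$ from $a_{k-1}$ to $a_k$ during $T_k$. As the group law is Lipschitz on bounded sets in exponential coordinates, we have on $T_k$ that
\[
|\dot a|\le C(\epsilon_{k-1}+\epsilon_k),\qquad |\log(a^{-1}\hat w)|\le C(\epsilon_{k-1}+\epsilon_k+\Delta).
\]
Now \eqref{eq:approx} follows from \eqref{eq:sum}.
\end{proof}

To return to the original scale, we put
\begin{equation}\label{eq:eta}
\eta(\tau):=\delta^{-1}\dot a(\tau/\delta^2),\qquad\text{so that}\qquad\int_0^1|\eta|^2\,\di\tau=\int_0^T|\dot a|^2\,\di t .
\end{equation}
The curve $\tau\mapsto\sigma_\delta a(\tau/\delta^2)$ has velocity $\delta^{-1}\sigma_\delta\eta=\pi\eta+O(\delta|\eta|)$. The higher layers of $\eta$ thus disappear from the limit curve, although they still affect the probability.

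More precisely, let $\delta_n\to0$, let $\sigma_{\delta_n}a_n(0)\to e$, and assume that the corresponding $\eta_n$ converge weakly in $L^2$ to $\eta$. Then
\begin{equation}\label{eq:conv}
\sigma_{\delta_n}a_n(\,\cdot/\delta_n^2)\to\gamma_\eta\quad\text{in }\X .
\end{equation}
Indeed, these curves have bounded energy for a left-invariant Riemannian metric and hence are relatively compact. Their velocities converge weakly to $\pi\eta$, so every uniform limit solves the integral equation for $\gamma_\eta$.

\subsection{Upper and lower bounds}

For the upper bound, we let the weight follow the approximating curve while the tube follows its own center.

\begin{proposition}\label{prop:upper}
Let $\delta_n\to0$, and let $w_n$ and $a_n$ satisfy \eqref{eq:approx} with a common constant. Assume that the functions $\eta_n$ from \eqref{eq:eta} converge weakly in $L^2$ to $\eta$. Then $w_n\to\gamma_\eta$ in $\X$, and for every fixed $K$,
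\[
\limsup_{n\to\infty}e^{\lambda(T_n-2K)}\norm{U_{\hat w_n}(K,T_n-K)}\le e^{-S(\eta)},\qquad T_n:=\delta_n^{-2}.
\]
\end{proposition}
\begin{proof}
The convergence of $w_n$ to $\gamma:=\gamma_\eta$ follows from \eqref{eq:approx} and \eqref{eq:conv}. We drop the index $n$ except on $\eta_n$.

Let $\mathcal P_N$ be the space of polynomials in $\log x$ of degree at most $N\ge1$, and let $\tau\mapsto\chi_\tau$ be a $C^1$ curve in $\mathcal P_N$. We apply Lemma~\ref{lem:energy} with
\[
\psi_t(x):=\delta\,\chi_{\delta^2t}(a(t)^{-1}x).
\]
For $x\in\hat w(t)D$, the point $y=a(t)^{-1}x$ stays in a fixed bounded set, and $\sigma_\delta x$ is uniformly close to $\gamma(\tau)$. Hence on the tube we have $|\psi|\le C\delta$ and, uniformly,
\[
V_t(x)=\delta^2\big(\tilde V_\tau(y)+o(1)\big),\qquad
\tilde V_\tau:=-\eta_n(\tau)^R\chi_\tau+\tfrac12|\nabla\chi_\tau|^2+b(\gamma(\tau))\cdot\nabla\chi_\tau-\tfrac12\dv b(\gamma(\tau)).
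\]
In particular, $\bar V_t:=\sup_{\hat w(t)D}|V_t|\le C\delta^2(1+|\eta_n(\tau)|)$, so that $\int_0^T\bar V_t^2\,\di t=O(\delta^2)$. By \eqref{eq:close},
\[
-\vartheta\Delta_{\hat w(t)}(f_t)^2+\int V_tf_t^2\,\di x\le\int V_t\,\phi_{\hat w(t)}^2\,\di x+\bar V_t^2/\vartheta .
\]
On bounded sets, $\tilde V_\tau$ is Lipschitz in exponential coordinates with constant $C(1+|\eta_n(\tau)|)$. Replacing $\int\tilde V_\tau(a(t)^{-1}x)\phi_{\hat w(t)}^2\di x$ by $\int\tilde V_\tau\phi^2\di x$ therefore causes a total error of at most
\[
C\delta^2\int_0^T\big(1+|\eta_n(\delta^2t)|\big)\,\big|\log(a^{-1}\hat w)\big|\,\di t=O(\delta),
\]
by the Cauchy--Schwarz inequality and \eqref{eq:approx}. All these estimates are independent of the initial density. Since $\tilde V$ is affine in $\eta_n$, we can pass to the weak limit. This shows that the upper limit in the statement is at most
\begin{equation}\label{eq:test}
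\exp\Big(-\int_0^1\Big[\int\big(\eta^R\chi_\tau-b(\gamma)\cdot\nabla\chi_\tau-\tfrac12|\nabla\chi_\tau|^2\big)\phi^2\di x+\tfrac12\dv b(\gamma)\Big]\di\tau\Big).
\end{equation}
By density, this bound holds for all $\chi\in L^2([0,1];\mathcal P_N)$.

Let $Q_N(\xi)$ be the supremum in \eqref{eq:Q} restricted to $\mathcal P_N$. Since $\norm{\phi\nabla\chi}$ is a norm on $\mathcal P_N$ modulo constants, it is attained at some $\chi^\xi$ depending linearly on $\xi$. For
\[
\chi_\tau(x):=\chi^{\eta(\tau)}(x)-b(\gamma(\tau))\cdot\pi\log x,
\]
the inner integral in \eqref{eq:test} equals $\frac12Q_N(\eta)-b(\gamma)\cdot\pi\eta+\frac12|b(\gamma)|^2$. Every smooth function is a limit of polynomials in $C^1$ on bounded sets, so $Q_N\uparrow Q$. Monotone convergence completes the proof.
\end{proof}

For the lower bound, we use a slightly larger tube. The density is then smooth on the support of the moving ground state, and no regularity of $\partial D$ is needed.

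\begin{proposition}\label{prop:lower}
Let $\eta\in L^2([0,1];\g)$ with $S(\eta)<\infty$, and fix $K,K'\ge1$. For each $\delta$, let $a=a_\delta$ satisfy $\dot a(t)=\delta\eta(\delta^2t)$ on $[K,T-K']$, with $a(K)$ bounded as $\delta\to0$. Then, with $r=1+\delta^3$,
\[
\liminf_{\delta\to0}e^{\lambda(T-K-K')}\ip{U_a^r(K,T-K')\phi_{a(K)},\phi_{a(T-K')}}\ge e^{-S(\eta)} .
\]
\end{proposition}
\begin{proof}
Extend $a$ by constants outside $[K,T-K']$, and let $u_t:=U_a^r(K,t)\phi_{a(K)}$. By It\^o's formula, $u$ solves $\partial_tu=Lu-\dv(\beta u)$ in the sense of distributions on the open set $\{t>K,\ x\in a(t)D_r\}$. Hence it is smooth there. For $\epsilon>0$, the function $\tilde u_t:=u_t+\epsilon e^{c_1\delta^2t}$ is a positive supersolution of the same equation. Put
\[
\ell_t(y):=\log\tilde u_t(a(t)y),\qquad \beta_t(y):=\beta(a(t)y),\qquad F(t):=\int\ell_t\,\phi^2\,\di y .
\]
Since $\overline D\subset D_r$, the function $\ell_t$ is smooth near $\overline D$, and $F$ is locally absolutely continuous for $t>K$. For almost every $t$,
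\[
F'\ge\int\big(L\ell_t+\tfrac12|\nabla\ell_t|^2+\dot a^R\ell_t-\beta_t\cdot\nabla\ell_t-\dv\beta_t\big)\phi^2\,\di y .
\]
Let $\Gamma:=\phi\nabla\ell_t-\nabla\phi$. Integration by parts, the identity $\frac12\norm{\nabla\phi}^2=\lambda$, and Lemma~\ref{lem:omega}\,(i) and~(iii) give
\begin{align*}
\int\big(L\ell_t+\tfrac12|\nabla\ell_t|^2\big)\phi^2\,\di y&=\tfrac12\norm\Gamma^2-\lambda,\\
\int\phi^2\,\dot a^R\ell_t\,\di y&=\ip{\omega_{\dot a},\Gamma},\\
-\int\big(\beta_t\cdot\nabla\ell_t+\dv\beta_t\big)\phi^2\,\di y&=-\ip{\phi\beta_t,\Gamma}-\tfrac12\int\phi^2\dv\beta_t\,\di y .
\end{align*}
Adding these and minimizing over $\Gamma$, we obtain $F'\ge-\lambda-k(t)$ with
\[
k(t):=\tfrac12\norm{\omega_{\dot a}-\phi\beta_t}^2+\tfrac12\int\phi^2\dv\beta_t\,\di y .
\]
As $t\downarrow K$, we have $u_t\to\phi_{a(K)}$ in $L^1$, and hence $F(K+)\ge\int\phi^2\log\phi\,\di y$. On the other hand, Jensen's inequality gives $\log\ip{\tilde u_t,\phi_{a(t)}}\ge F(t)-\int\phi^2\log\phi\,\di y$. Letting $\epsilon\to0$, we conclude that
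\[
\ip{u_{T-K'},\phi_{a(T-K')}}\ge\exp\Big(-\lambda(T-K-K')-\int_K^{T-K'}k\,\di t\Big).
\]
By \eqref{eq:conv}, the functions $\delta^{-1}\beta_t$ and $\delta^{-2}\dv\beta_t$ differ from $b(\gamma_\eta(\tau))$ and $\dv b(\gamma_\eta(\tau))$ by $o(1)$, uniformly on $D$ and in $t$. Moreover, $\omega_{\dot a}=\delta\,\omega_{\eta(\tau)}$. Lemma~\ref{lem:omega}\,(i) and~(ii) therefore show that $\int k\,\di t\to S(\eta)$.
\end{proof}

\section{Variational characterization of generalized modes}\label{sec:main}

We now combine these estimates. Define the constants
\[
c_0:=\phi(e)\int\phi\,\di x,\qquad c_*:=A_0A_1 ,
\]
which do not depend on the drift and satisfy $0<c_0\le c_*<\infty$ by Lemma~\ref{lem:layers}\,(ii). The following theorem is our main result.

\begin{theorem}\label{thm:main}
Let $G$ be a Carnot group with a homogeneous distance, let $b:G\to\g_1$ be smooth with $b$ and $\dv b$ bounded, and let $I$ and $I_*$ be given by \eqref{eq:I}. Let $\{\delta_n\}$ be a positive null sequence. Then the following hold:
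\begin{enumerate}
\item If $\inf_ne^{\lambda/\delta_n^2}J^{\delta_n}(w_n)>0$, then a subsequence of $\{w_n\}$ converges in $\X$ to an element of $\Hor$.
\item For every $\gamma\in\X$,
\[
\lim_{\delta\to0}e^{\lambda/\delta^2}J^\delta(\gamma)=c_0\,e^{-I(\gamma)} .
\]
\item For every $\gamma\in\X$ and every sequence $w_n\to\gamma$,
\[
\limsup_{n\to\infty}e^{\lambda/\delta_n^2}J^{\delta_n}(w_n)\le c_*\,e^{-I_*(\gamma)} .
\]
\item For every $\gamma\in\X$, there is a sequence $w_n\to\gamma$ with
\[
\lim_{n\to\infty}e^{\lambda/\delta_n^2}J^{\delta_n}(w_n)=c_*\,e^{-I_*(\gamma)} .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Ad (i):} Let $a_n$ be the curves from Proposition~\ref{prop:approx}. By \eqref{eq:eta}, the $\eta_n$ are bounded in $L^2$, so a subsequence has a weak limit $\eta$. Along it, $w_n\to\gamma_\eta\in\Hor$ by Proposition~\ref{prop:upper}.

\emph{Ad (ii):} If $\gamma\notin\Hor$, then (i) applied to a constant sequence shows that the limit is zero. Let therefore $\gamma\in\Hor$. The rescaled curve $a:=\hat\gamma$ has velocity $\delta\dot\gamma(\delta^2t)$. It satisfies \eqref{eq:approx} for $w=\gamma$, and \eqref{eq:eta} gives $\eta=\dot\gamma$ for every $\delta$. For fixed $K$,
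\[
\sup_{t\le K}d(e,a(t))\le C\sqrt K\Big(\int_0^{K\delta^2}|\dot\gamma|^2\,\di\tau\Big)^{1/2}\to0,
\]
and in the same way $d(a(T-K),a(t))\to0$ uniformly on $[T-K,T]$.

Given $\epsilon\in(0,1)$, Lemma~\ref{lem:layers}\,(i) thus provides a $K=K'$ such that for all small $\delta$, the functions $u$ and $v$ from Lemma~\ref{lem:layers}\,(iii) satisfy
\[
\norm{e^{\lambda K}u-\phi(e)\phi_{a(K)}}\le\epsilon,\qquad
\big\|e^{\lambda K}v-\big(\textstyle\int\phi\,\di x\big)\phi_{a(T-K)}\big\|\le\epsilon .
\]
Lemma~\ref{lem:layers}\,(iii), the bound \eqref{eq:norm}, and Proposition~\ref{prop:upper} now yield
\[
\limsup_{\delta\to0}e^{\lambda T}J^\delta(\gamma)\le c_0e^{-I(\gamma)}+C\epsilon,
\]
with $C$ independent of $\epsilon$ and $K$. If $I(\gamma)<\infty$, Proposition~\ref{prop:lower} likewise gives
\[
\liminf_{\delta\to0}e^{\lambda T}J^{r\delta}(\gamma)\ge c_0e^{-I(\gamma)}-C\epsilon,\qquad r=1+\delta^3 .
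\]
Every small radius has the form $r\delta$, and $T-(r\delta)^{-2}\to0$. The claim follows on letting $\epsilon\to0$.

\emph{Ad (iii):} We may assume that the upper limit is positive and pass to a subsequence along which it is attained. As in (i), a further subsequence has approximating curves with $\eta_n\rightharpoonup\eta$ and $\gamma_\eta=\gamma$. In particular, $S(\eta)\ge I_*(\gamma)$. By Lemma~\ref{lem:layers}\,(iii) and Proposition~\ref{prop:upper}, the upper limit is at most $A_0(K)A_1(K)e^{-I_*(\gamma)}$ for every $K\geq 1$. Now let $K\to\infty$.

\emph{Ad (iv):} If $I_*(\gamma)=\infty$, the constant sequence has the required property by (iii). Otherwise, choose $\eta$ with $\pi\eta=\dot\gamma$ and $S(\eta)=I_*(\gamma)$. For $\epsilon\in(0,1)$, let $w^0:[0,K]\to G$ and $w^1:[0,K']\to G$ be the curves from Lemma~\ref{lem:layers}\,(ii) for $j=0$ and $j=1$. By left invariance of $\nu_1$, we can assume that $w^1(K')=e$. Define $\delta$ by $(1+\delta^3)\delta=\delta_n$, and define $w_n^\epsilon\in\X$ through its rescaling
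\[
\hat w_n^\epsilon(t):=\begin{cases}
w^0(t)&\text{if }0\le t\le K,\\
a(t)&\text{if }K\le t\le T-K',\\
a(T-K')\,w^1(T-t)&\text{if }T-K'\le t\le T,
\end{cases}
\]
where $a(K)=w^0(K)$ and $\dot a(t)=\delta\eta(\delta^2t)$. The two end pieces have diameters independent of $n$, so $w_n^\epsilon\to\gamma$ by \eqref{eq:conv}. Lemma~\ref{lem:layers}\,(iii), the bound \eqref{eq:norm}, and Proposition~\ref{prop:lower} give
\[
\liminf_{n\to\infty}e^{\lambda/\delta_n^2}J^{\delta_n}(w_n^\epsilon)\ge c_*e^{-I_*(\gamma)}-C\epsilon .
\]
Letting $\epsilon=\epsilon_n$ tend to zero sufficiently slowly produces a sequence $w_n\to\gamma$ whose lower limit is at least $c_*e^{-I_*(\gamma)}$. By (iii), it has this limit.
\end{proof}

\begin{remark}
Part (ii) shows that $I$ is the Onsager--Machlup functional of $\mu$: for all $\gamma_1,\gamma_2\in\X$ with $I(\gamma_2)<\infty$,
\[
\lim_{\delta\to0}\frac{\mu(B^\delta(\gamma_1))}{\mu(B^\delta(\gamma_2))}=\exp\big(I(\gamma_2)-I(\gamma_1)\big).
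\]
By Proposition~\ref{prop:strict}, $I$ agrees with $\int\frac12|\dot\gamma-b|^2+\frac12\dv b$ on $\Hor$ if and only if $G$ is abelian. This does not conflict with \cite{CG1}, where different sets are compared; see Example~\ref{ex:shift}.
\end{remark}

We turn to the modes, allowing for a negative log-likelihood as in Bayesian estimation. Let $\Phi:\X\to\R$ be continuous and bounded below, and let $\mu^\Phi:=Z^{-1}e^{-\Phi}\mu$ be the corresponding probability measure. The choice $\Phi=0$ gives $\mu$ itself.

\begin{theorem}\label{thm:modes}
Let $M^\delta:=\sup_w\mu^\Phi(B^\delta(w))$. Then the following hold:
\begin{enumerate}
\item The functional $\Phi+I_*$ attains its infimum $s_*$, and $e^{\lambda/\delta^2}M^\delta\to Z^{-1}c_*e^{-s_*}$ as $\delta\to0$.
\item The generalized modes of $\mu^\Phi$ are exactly the minimizers of $\Phi+I_*$.
\item A generalized mode $\gamma$ is a strong mode if and only if $c_0=c_*$ and $I(\gamma)=I_*(\gamma)$.
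\end{enumerate}
\end{theorem}
\begin{proof}
If $w_n\to\gamma$ and $\delta_n\to0$, the continuity of $\Phi$ at $\gamma$ gives
\begin{equation}\label{eq:reweight}
\mu^\Phi(B^{\delta_n}(w_n))=Z^{-1}\big(e^{-\Phi(\gamma)}+o(1)\big)J^{\delta_n}(w_n).
\end{equation}

\emph{Ad (i):} The infimum $s_*$ is finite. By Theorem~\ref{thm:main}\,(iv) and \eqref{eq:reweight}, the lower limit of $e^{\lambda/\delta^2}M^\delta$ is at least $Z^{-1}c_*e^{-s_*}>0$. Take a null sequence $\{\delta_n\}$ realizing the upper limit, and choose $w_n$ with $\mu^\Phi(B^{\delta_n}(w_n))/M^{\delta_n}\to1$. Since $\Phi$ is bounded below, Theorem~\ref{thm:main}\,(i) applies and yields a subsequence converging to some $\gamma$. By Theorem~\ref{thm:main}\,(iii) and \eqref{eq:reweight}, the upper limit is at most $Z^{-1}c_*e^{-(\Phi+I_*)(\gamma)}$. Hence $\gamma$ is a minimizer and the limit exists.

\emph{Ad (ii):} By (i), \eqref{eq:reweight}, and Theorem~\ref{thm:main}\,(iii), every sequence $w_n\to\gamma$ satisfies
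\[
\limsup_{n\to\infty}\frac{\mu^\Phi(B^{\delta_n}(w_n))}{M^{\delta_n}}\le\exp\big(s_*-(\Phi+I_*)(\gamma)\big).
\]
By Theorem~\ref{thm:main}\,(iv), the right-hand side is the limit for some such sequence. It equals one precisely when $\gamma$ is a minimizer.

\emph{Ad (iii):} For a minimizer $\gamma$, Theorem~\ref{thm:main}\,(ii) gives $\mu^\Phi(B^\delta(\gamma))/M^\delta\to(c_0/c_*)\,e^{I_*(\gamma)-I(\gamma)}$. Both factors are at most one.
\end{proof}

\begin{example}\label{ex:drift}
In the setting of Example~\ref{ex:heis}, let $b\in\g_1\setminus\{0\}$ be constant. For $\gamma\in\Hor$,
\[
I(\gamma)=I_*(\gamma)=\frac m2\int_0^1\Big|\dot\gamma-\frac bm\Big|^2\di\tau+\frac{|b|^2}2\Big(1-\frac1m\Big).
\]
The unique generalized mode of $\mu$ is therefore $\gamma(\tau)=\exp(\tau b/m)$, and it is also the unique minimizer of the Onsager--Machlup functional. Thin tubes around it are more probable than tubes around the noiseless trajectory $\exp(\tau b)$ by the asymptotic factor $\exp\big((m-1)^2|b|^2/(2m)\big)>1$.
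\end{example}

\section{Conclusion}

We have determined the exact asymptotics of tube probabilities for diffusions with horizontal drift on Carnot groups, for all homogeneous distances and all continuous centers. The resulting Onsager--Machlup functional differs from the elliptic one on every nonabelian group, because translating the ground state of a ball requires more horizontal kinetic energy than moving its center. Allowing the center to vary with the radius, as proposed in \cite{CHKP}, leads to a relaxed functional whose minimizers exist and are the generalized modes. For the Carnot--Carath\'eodory distance in step two, the two functionals coincide and are finite on all horizontal curves of finite energy that start at $e$.

Some questions remain open. In step three and higher, we do not know whether $Q$ is finite for the Carnot--Carath\'eodory distance, nor whether $Q_*<Q$ occurs. We also do not know whether $c_0=c_*$ on the Heisenberg group. By Theorem~\ref{thm:modes}, this asymptotic form of Anderson's inequality decides whether the generalized modes found there are strong. Finally, it would be natural to study contact manifolds, where one expects the expansion of the lowest eigenvalue of small balls to contribute a curvature term as in \eqref{eq:elliptic}.

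\begin{thebibliography}{99}
\bibitem{AKLS} B.~Ayanbayev, I.~Klebanov, H.\,C.~Lie, and T.\,J.~Sullivan, $\Gamma$-convergence of Onsager--Machlup functionals: I, \emph{Inverse Problems} 38 (2022), 025005.
\bibitem{BB} J.-D.~Benamou and Y.~Brenier, A computational fluid mechanics solution to the Monge--Kantorovich mass transfer problem, \emph{Numer. Math.} 84 (2000), 375--393.
\bibitem{BG} S.\,G.~Bobkov and F.~G\"otze, Exponential integrability and transportation cost related to logarithmic Sobolev inequalities, \emph{J. Funct. Anal.} 163 (1999), 1--28.
\bibitem{BLU} A.~Bonfiglioli, E.~Lanconelli, and F.~Uguzzoni, \emph{Stratified Lie Groups and Potential Theory for their Sub-Laplacians}, Springer, 2007.
\bibitem{Cap} M.~Capitaine, On the Onsager--Machlup functional for elliptic diffusion processes, in \emph{S\'eminaire de Probabilit\'es XXXIV}, Lecture Notes in Math. 1729, Springer, 2000, 313--328.
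\bibitem{CG1} M.~Carfagnini and M.~Gordina, On the Onsager--Machlup functional for the Brownian motion on the Heisenberg group, arXiv:1908.09182.
\bibitem{CG2} M.~Carfagnini and M.~Gordina, Small deviations and Chung's law of iterated logarithm for a hypoelliptic Brownian motion on the Heisenberg group, arXiv:2012.14045.
\bibitem{CG3} M.~Carfagnini and M.~Gordina, Dirichlet sub-Laplacians on homogeneous Carnot groups: spectral properties, asymptotics, and heat content, \emph{Int. Math. Res. Not.} (2024).
\bibitem{CHKP} C.~Clason, T.~Helin, R.~Kretschmann, and P.~Piiroinen, Generalized modes in Bayesian inverse problems, \emph{SIAM/ASA J. Uncertain. Quantif.} 7 (2019), 652--684.
\bibitem{DLSV} M.~Dashti, K.\,J.\,H.~Law, A.\,M.~Stuart, and J.~Voss, MAP estimators and their consistency in Bayesian nonparametric inverse problems, \emph{Inverse Problems} 29 (2013), 095017.
\bibitem{D} E.\,B.~Davies, Explicit constants for Gaussian upper bounds on heat kernels, \emph{Amer. J. Math.} 109 (1987), 319--333.
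\bibitem{DV} M.\,D.~Donsker and S.\,R.\,S.~Varadhan, On a variational formula for the principal eigenvalue for operators with maximum principle, \emph{Proc. Natl. Acad. Sci. USA} 72 (1975), 780--783.
\bibitem{DB} D.~D\"urr and A.~Bach, The Onsager--Machlup function as Lagrangian for the most probable path of a diffusion process, \emph{Comm. Math. Phys.} 60 (1978), 153--170.
\bibitem{FK} T.~Fujita and S.~Kotani, The Onsager--Machlup function for diffusion processes, \emph{J. Math. Kyoto Univ.} 22 (1982), 115--130.
\bibitem{GS} E.~Grong and S.~Sommer, Most probable paths for developed processes, arXiv:2211.15168.
\bibitem{HS} W.~Hebisch and A.~Sikora, A smooth subadditive homogeneous norm on a homogeneous group, \emph{Studia Math.} 96 (1990), 231--236.
\bibitem{H} L.~H\"ormander, Hypoelliptic second order differential equations, \emph{Acta Math.} 119 (1967), 147--171.
\bibitem{KV} C.~Kipnis and S.\,R.\,S.~Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, \emph{Comm. Math. Phys.} 104 (1986), 1--19.
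\bibitem{L} H.~Lambley, Strong maximum a posteriori estimation in Banach spaces with Gaussian priors, arXiv:2304.13622.
\bibitem{MR} Z.-M.~Ma and M.~R\"ockner, \emph{Introduction to the Theory of (Non-Symmetric) Dirichlet Forms}, Springer, 1992.
\bibitem{N} J.~Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.
\bibitem{OM} L.~Onsager and S.~Machlup, Fluctuations and irreversible processes, \emph{Phys. Rev.} 91 (1953), 1505--1512.
\bibitem{P} P.~Pigato, Tube estimates for diffusion processes under a weak H\"ormander condition, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018), 299--342.
\bibitem{TW} Y.~Takahashi and S.~Watanabe, The probability functionals (Onsager--Machlup functions) of diffusion processes, in \emph{Stochastic Integrals}, Lecture Notes in Math. 851, Springer, 1981, 433--463.
\bibitem{VSC} N.\,Th.~Varopoulos, L.~Saloff-Coste, and T.~Coulhon, \emph{Analysis and Geometry on Groups}, Cambridge University Press, 1992.
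\bibitem{WCD} W.~Wu, Y.~Chao, and J.~Duan, Onsager--Machlup theory and transition pathways for degenerate stochastic systems with multiplicative noise, arXiv:2611.11270.
\bibitem{Z} O.~Zeitouni, On the Onsager--Machlup functional of diffusion processes around non $C^2$ curves, \emph{Ann. Probab.} 17 (1989), 1037--1054.
\end{thebibliography}

\end{document}
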